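\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\tO}{\widetilde O}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\erf}{\operatorname{erf}}

\title{On the open exclusion process in the reverse bias phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic stationary measure, density profile, spectral gap and mixing profile of the open asymmetric simple exclusion process in the reverse bias phase, by reducing it to an explicit birth and death chain. There is no cutoff for fixed asymmetry, while there is cutoff with a Gaussian profile when the asymmetry vanishes more slowly than $N^{-1}\log N$. We also prove a crossover to diffusive relaxation predicted by de Gier, Finn and Sorrell.
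\end{abstract}

\section{Introduction}
This paper concerns the asymmetric simple exclusion process (ASEP) on $\{1,\dots,N\}$ whose reservoirs push particles against the drift. Particles jump to empty neighboring sites, at rate $1$ to the right and at rate $q<1$ to the left. At site $1$ they enter at rate $\alpha$ and exit at rate $\gamma$. At site $N$ they exit at rate $\beta$ and enter at rate $\delta$. The reverse bias phase is the case $\alpha=\beta=0<\gamma,\delta$. It was identified by Blythe, Evans, Colaiori and Essler \cite{BECE}, who computed the normalizing constant of the matrix ansatz and found a current of order $q^{N/2}$. (Their convention, with $q>1$, differs from ours by a reflection and a change of the time unit.)

Much less is known about this phase than about the others. Blythe and Evans \cite[Section 5.5]{BE} note that its density profile has not been calculated. By balancing two exponentially small fluxes, they conjecture a half-filled segment, with a wall between an empty and a full domain. The recent sharp approximations of the stationary measure by Schmid and Yang \cite{SY} concern $\alpha,\beta>0$. The best result on the dynamics that we know of is due to Gantert, Nestoridi and Schmid \cite[Theorem 1.4]{GNS}: for fixed parameters the mixing time is $q^{-N/2+o(N)}$. This does not determine its order and leaves the question of cutoff open. De Gier, Finn and Sorrell \cite{GFS} allowed $\alpha,\beta$ of order $q^m$. From a numerically guided analysis of the Bethe equations they predicted a crossover near $N=2m$, from a gap that decays like $q^{N/2}$ to algebraic relaxation governed by the reduced length $N-2m$. In \cite[Section 2.2]{GFS} they ask whether such effects of the reverse bias survive in the stationary state.

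Our goal is to settle these questions. For $\alpha=\beta=0$ we show that the stationary measure is exponentially close to a discrete Gaussian mixture of blocking measures. This proves the conjectured picture, gives a series for the density profile, and shows that the asymptotic formula for the current needs a factor which depends on the parity of $N$. We find the spectral gap and the mixing time with their constants, together with the limiting mixing profile. For small positive $\alpha,\beta$ we prove the predicted crossover, and we show that the length $N-2m$ does appear in the stationary state. The parameters may depend on $N$, provided that $q^N,\alpha,\beta$ decay faster than every power of $N$. We do not treat $1-q=O(N^{-1}\log N)$, or the absorbing case $\gamma\delta=0$.

We use neither the matrix ansatz nor the Bethe ansatz. We construct signed measures on which the generator acts, up to a small error, as a tridiagonal matrix. This is an approximate intertwining in the sense of Rogers and Pitman \cite{RP}. The idea that a domain wall performs a random walk goes back to \cite{KSKS}, and exact relations of this kind hold for shock measures at special parameter values \cite{KJS}. Here the wall has the opposite role to the reservoirs, which must drive particles and holes away from it, and the obvious candidates, the blocking measures, give the wrong jump rates. We correct them by sums of the one-particle duality functions of Sch\"utz \cite{Sch}. General initial laws are handled by the entropy production argument of \cite{GPV}.

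Section \ref{S:block} collects facts about blocking measures. Section \ref{S:red} contains the reduction to a birth and death chain, Theorem \ref{T:main}, on which everything else rests. We apply it to the stationary state in Section \ref{S:stat}, to mixing times in Section \ref{S:mix}, and to the spectral gap in Section \ref{S:gap}.

\section{Blocking measures}\label{S:block}
\subsection{The closed segment}
Let $\Omega=\{0,1\}^N$, and let $\Omega_n$ be the set of configurations with $n$ particles. We write $\LL$ for the generator of the open ASEP, $P_t=e^{t\LL}$, and $\LL_0$ for the generator with $\alpha=\beta=\gamma=\delta=0$. Measures are row vectors, $\rho(f)$ is the integral of $f$, and $\|\cdot\|$ is the $\ell^1$ norm. The map $\eta_x\mapsto1-\eta_{N+1-x}$ preserves $\LL_0$ and exchanges $(\alpha,\gamma,n)$ with $(\beta,\delta,N-n)$. We refer to it as \emph{the symmetry}.

On $\Omega_n$, the generator $\LL_0$ is reversible with respect to the blocking measure
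\begin{equation}\label{mu}
\mu_n(\eta)=\binom Nn_q^{-1}q^{\operatorname{inv}(\eta)},\qquad
\operatorname{inv}(\eta)=\sum_{x<y}\eta_x(1-\eta_y)=\sum_x(N-x)\eta_x-\binom n2,
\end{equation}
where $\binom Nn_q$ is the $q$-binomial coefficient. For $0<n<N$, the spectral gap of $\LL_0$ on $\Omega_n$ is
\begin{equation}\label{closedgap}
1+q-2\sqrt q\cos(\pi/N)\ge(1-\sqrt q)^2,
\end{equation}
see \cite{KN,LL}. Conditionally on $\eta_1$, or on $\eta_N$, the other $N-1$ sites again have a blocking law. The indicators $I_L=\eta_1$ and $I_R=1-\eta_N$ have means
\begin{equation}\label{ends}
\mu_n(I_R)=q^n\frac{1-q^{N-n}}{1-q^N},\qquad \mu_n(I_L)=q^{N-n}\frac{1-q^{n}}{1-q^N}.
\end{equation}

\subsection{Two exponential observables}
The following functions are exchanged by the symmetry:
$$
H_R(\eta)=\sum_x(1-\eta_x)\,q^{\sum_{y>x}\eta_y},\qquad
H_L(\eta)=\sum_x\eta_x\,q^{\sum_{y<x}(1-\eta_y)}.
$$

\begin{lemma}\label{L:H}
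On $\Omega_n$ we have
\begin{equation}\label{LH}
\LL_0H_R=(1-q)\big(q^n(1-I_L)-I_R\big).
\end{equation}
Furthermore,
\begin{equation}\label{Hmom}
\mu_n(H_R)\le Nq^n,\qquad \mu_n(I_R|H_R-1|)\le Nq^{2n},\qquad \mu_n(I_LH_R)\le Nq^{N-1}.
\end{equation}
\end{lemma}
\begin{proof}
Consider a maximal block of holes with $j$ particles to its right. Unless the block contains site $N$, its last hole moves right at rate $q$, which contributes $q(q^{j-1}-q^j)=(1-q)q^j$ to $\LL_0H_R$. Unless it contains site $1$, its first hole moves left at rate $1$, which contributes $-(1-q)q^j$. A block that contains site $1$ has $j=n$, and a block that contains site $N$ has $j=0$. Summing over the blocks gives \eqref{LH}.

Deleting a hole at $x$ and appending it at the right end is a bijection from $\{\eta_x=0\}$ onto $\{\eta_N=0\}$, and it increases $\operatorname{inv}$ by $\sum_{y>x}\eta_y$. Hence $\mu_n(H_R)=N\mu_n(I_R)\le Nq^n$. If $I_R=1$, then $H_R-1$ is the function $H_R$ of the first $N-1$ sites, which carry $n$ particles. If $I_L=1$, then $H_R$ is the function $H_R$ of the last $N-1$ sites, which carry $n-1$ particles. So the other two bounds follow from the first one and \eqref{ends}.
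\end{proof}

\section{Reduction to a birth and death chain}\label{S:red}
From now on all parameters may depend on $N$. We write
$$q=e^{-h},\qquad \eps=q^{N/2}+\alpha+\beta.$$

\begin{assumption}\label{A}
There are constants $q_0,A>0$ such that $q_0\le q<1$ and $N^{-A}\le\gamma,\delta\le N^A$. Moreover $\alpha,\beta\ge0$, and $N^j\eps\to0$ as $N\to\infty$ for every $j$.
\end{assumption}

This assumption is in force for the rest of the paper. It implies $hN/\log N\to\infty$, and it holds when $\alpha=\beta=0$ and $q,\gamma,\delta$ are fixed. The symbol $\tO(x)$ denotes a number or a signed measure whose norm is at most $N^Cx$ for all large $N$, where $C$ depends only on $q_0$ and $A$. Constants $c,C>0$ have the same dependence and may change from line to line.

Put
$$u=\frac{1-q}{1-q+\gamma},\qquad v=\frac{1-q}{1-q+\delta}.$$
Let $(Y_t)$ be the chain on $\ZZ$ that jumps from $n$ to $n+1$ and to $n-1$ at the respective rates
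\begin{equation}\label{rates}
b_n=u\alpha+v\delta q^n,\qquad d_n=v\beta+u\gamma q^{N-n}.
\end{equation}
We denote its generator by $Q$ and its transition matrix by $Q_t$. Its jump chain is recurrent, so it does not explode. Its reversible law $p$ is given by $p_{n+1}/p_n=b_n/d_{n+1}$ and has Gaussian tails.

Set $\mu_n=\mu_0$ for $n<0$ and $\mu_n=\mu_N$ for $n>N$. Let $\Lambda$ be the Markov kernel from $\ZZ$ to $\Omega$ with rows $\mu_n$. Let $\Pi$ be the deterministic kernel from $\Omega$ to $\ZZ$ that counts particles.

The ASEP is irreducible. We write $\pi_N$ for its stationary law and $J_N=\delta\pi_N(\eta_N=0)-\beta\pi_N(\eta_N=1)$ for the current from right to left. The total variation distances to equilibrium are
$$\Delta_N(t)=\tfrac12\max_\eta\|P_t(\eta,\cdot)-\pi_N\|,\qquad \Delta^Y_N(t)=\tfrac12\sup_n\|Q_t(n,\cdot)-p\|.$$

\begin{theorem}\label{T:main}
Under Assumption \ref{A}, the following hold.
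\begin{enumerate}[(i)]
\item $\pi_N=\sum_np_n\mu_n+\tO(\eps)$.
\item $J_N=v\delta\sum_np_nq^n-v\beta+\tO(\eps^2)$.
\item $\Delta_N(t)=\Delta_N^Y(t)+\tO(\eps^{1/4})$, uniformly in $t\ge\eps^{-3/4}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The factor $v$ is the probability that a hole at the right end of a full half-line escapes into the bulk before the reservoir fills it. Averaging the boundary rates over $\mu_n$ would give \eqref{rates} without $u$ and $v$, and hence wrong constants.
\end{remark}

The proof occupies the remainder of this section. Errors are measured by
$$r_n=r(n)=q^n+q^{N-n}+\alpha+\beta.$$
Note that $b_n+d_n=\tO(r_n)$ and $r_{n\pm1}\le r_n/q_0$. We begin with estimates for $Y$.

\begin{lemma}\label{L:Y}
We have $p(r^2)=\tO(\eps^2)$. Uniformly in $n\in\ZZ$ and $t>0$,
\begin{gather}
\E_n r(Y_t)+\int_0^t\E_n r(Y_s)^2\,ds=\tO(r_n+t\eps^2),\label{Y1}\\
\E_nr(Y_t)+\|\partial_tQ_t(n,\cdot)\|=\tO(t^{-1}+\eps),\label{Y2}\\
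\Delta_N^Y(t)=\tO\big((t\eps)^{-1}\big).\label{Y3}
\end{gather}
\end{lemma}
\begin{proof}
By reversibility $Q_t(n,j)\le p_j/p_n$. So the forward equation holds for all functions of exponential growth. For $f(n)=q^n$,
$$
Qf(n)=q^n\big((q^{-1}-1)d_n-(1-q)b_n\big)\le q_0^{-1}(\beta q^n+\gamma q^N)-(1-q)v\delta q^{2n}.
$$
We bound $\beta q^n/q_0$ by $\frac12(1-q)v\delta q^{2n}+N^C\beta^2$ and add the symmetric inequality. This gives
$$Qr\le-B^{-1}r^2+B\eps^2,\qquad B=N^C.$$
Integrating against $p$ gives the first claim, and integrating in time gives \eqref{Y1}. By Jensen's inequality, $y(t)=\E_nr(Y_t)$ satisfies $y'\le-B^{-1}y^2+B\eps^2$. Hence $y$ stays below the supersolution $B(t^{-1}+\eps)$. Since $\|\partial_tQ_t(n,\cdot)\|\le2\E_n(b_{Y_t}+d_{Y_t})$, we get \eqref{Y2}.

For \eqref{Y3}, run two independent copies until they meet. When they are at $n$ and $n+j$ with $j\ge1$, the distance $j$ decreases at rate $b_n+d_{n+j}$. It increases at the smaller rate $d_n+b_{n+j}$. So the drift of $e^{-j/N}$ is at least
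$$N^{-2}e^{-j/N}(b_n+d_{n+j})\ge N^{-C}e^{-j/N}\big(\alpha+\beta+q^{(N-j)/2}\big)\ge N^{-C}\eps/e.$$
For $j>N$ the last step uses $h\ge2/N$. As $0<e^{-j/N}\le1$, the mean meeting time is $\tO(1/\eps)$ for all starting points. Markov's inequality gives \eqref{Y3}.
\end{proof}

The main step is the following relation between the two generators.

\begin{lemma}\label{L:nu}
There are signed measures $\nu_n=\mu_n+\tO(r_n)$, with $\nu_n=\mu_n$ for $n\notin[2,N-2]$, such that uniformly in $n\in\ZZ$,
\begin{align}
\nu_n\LL&=b_n(\nu_{n+1}-\nu_n)+d_n(\nu_{n-1}-\nu_n)+\tO(r_n^2),\label{inter}\\
\delta\nu_n(I_R)&=v\delta q^n+(1-v)\beta+\tO(r_n^2).\label{nuI}
\end{align}
\end{lemma}
\begin{proof}
For $n\notin[2,N-2]$ we have $r_n\ge q_0$, and the estimates are trivial.

For $0<n<N$ let $\mu_n^R=\mu_n(\cdot\,|\,I_R=1)$ and $\mu_n^L=\mu_n(\cdot\,|\,I_L=1)$. Filling site $N$ maps $\mu_n^R$ to $\mu_{n+1}(\cdot\,|\,I_R=0)$, and emptying it maps the latter measure back. By \eqref{ends},
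$$\mu_{n+1}(\cdot\,|\,I_R=0)=\mu_{n+1}+\tO(r_n),\qquad q^{-n}I_R\mu_n=\mu_n^R+\tO(r_n).$$
Symmetric statements hold at site $1$. Since $\mu_n\LL_0=0$, for $2\le n\le N-2$ we get
\begin{multline}\label{muL}
\mu_n\LL=\delta q^n(\mu_{n+1}-\mu_n^R)+\gamma q^{N-n}(\mu_{n-1}-\mu_n^L)\\
+\beta(\mu_{n-1}^R-\mu_n)+\alpha(\mu_{n+1}^L-\mu_n)+\tO(r_n^2).
\end{multline}

To remove the conditioned measures from \eqref{muL}, define
$$\xi_n^R=\frac{q^{-n}H_R\,\mu_n}{1-q+\delta},\qquad \xi_n^L=\frac{q^{n-N}H_L\,\mu_n}{1-q+\gamma},\qquad 0<n<N.$$
By \eqref{Hmom}, these measures are $\tO(1)$, and
\begin{equation}\label{xiends}
I_R\,\xi_n^R=\frac{\mu_n^R}{1-q+\delta}+\tO(r_n),\qquad I_L\,\xi_n^R=\tO(r_n).
\end{equation}
We compute $\xi_n^R\LL$ term by term. By reversibility $(H_R\mu_n)\LL_0=(\LL_0H_R)\mu_n$, so \eqref{LH} shows that the bulk jumps contribute $v(\mu_n-\mu_n^R)+\tO(r_n)$. By \eqref{xiends}, the transitions of rate $\delta$ contribute $(1-v)(\mu_{n+1}-\mu_n^R)+\tO(r_n)$, and those of rate $\gamma$ contribute $\tO(r_n)$. The remaining transitions contribute $\tO(\alpha+\beta)$. Together with the symmetry, this gives
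\begin{equation}\label{xiL}
\begin{aligned}
\xi_n^R\LL&=v\mu_n+(1-v)\mu_{n+1}-\mu_n^R+\tO(r_n),\\
\xi_n^L\LL&=u\mu_n+(1-u)\mu_{n-1}-\mu_n^L+\tO(r_n).
\end{aligned}
\end{equation}
For $2\le n\le N-2$, put
$$\nu_n=\mu_n-\delta q^n\xi_n^R-\gamma q^{N-n}\xi_n^L+\beta\xi_{n-1}^R+\alpha\xi_{n+1}^L.$$
When we combine \eqref{muL} and \eqref{xiL}, all four conditioned measures cancel. What remains is
$$\nu_n\LL=b_n(\mu_{n+1}-\mu_n)+d_n(\mu_{n-1}-\mu_n)+\tO(r_n^2).$$
As $\nu_j=\mu_j+\tO(r_j)$, this is \eqref{inter}. Formula \eqref{nuI} follows from \eqref{ends}, \eqref{xiends} and the symmetric bound $I_R\xi_n^L=\tO(r_n)$.
\end{proof}

\begin{proposition}\label{P:semi}
For every probability measure $\sigma$ on $\ZZ$ and every $t\ge0$,
\begin{equation}\label{semi}
\sigma\Lambda P_t=\sigma Q_t\Lambda+\tO\big(\sigma(r)+t\eps^2\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $\nu$ be the matrix with rows $\nu_n$. It is bounded, and $Q\nu$ has finitely many nonzero rows. Therefore
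$$\nu P_t-Q_t\nu=\int_0^tQ_s(\nu\LL-Q\nu)P_{t-s}\,ds.$$
By \eqref{inter} and \eqref{Y1}, row $n$ of the right hand side is $\tO(r_n+t\eps^2)$. Replacing $\nu$ by $\Lambda$ on the left changes row $n$ by $\tO(r_n+\E_nr(Y_t))$, which obeys the same bound. Now average over $\sigma$.
\end{proof}

Next we show that any initial law soon comes close to one of the form $\sigma\Lambda$.

\begin{lemma}\label{L:ent}
Uniformly over probability measures $\rho$ on $\Omega$ and over $t>0$, the laws $\rho_s=\rho P_s$ satisfy
\begin{equation}\label{ent}
\int_0^t\Big(\|\rho_s-\rho_s\Pi\Lambda\|^2+\rho_s(I_L+I_R)\Big)ds=\tO(1+t\eps).
\end{equation}
\end{lemma}
\begin{proof}
The measure $\mathfrak m(\eta)=\prod_xq^{((N+1)/2-x)\eta_x}$ is proportional to $\mu_n$ on each $\Omega_n$. Let $f_s=\rho_s/\mathfrak m$ and $\mathcal H(s)=\rho_s(\log f_s)$. Then $|\mathcal H(s)|\le CN^2$. For $s>0$ we have $f_s>0$ and $\mathcal H'(s)=\rho_s(\LL\log f_s)$.

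For the bulk part we use $\log x\le2(\sqrt x-1)$ and \eqref{closedgap}:
$$
\rho_s(\LL_0\log f_s)\le2\mathfrak m\big(\sqrt{f_s}\,\LL_0\sqrt{f_s}\big)\le-2(1-\sqrt q)^2\sum_n\rho_s(\Omega_n)(1-B_n^2),
$$
where $B_n=\sum_\eta\sqrt{\rho_s(\eta\,|\,\Omega_n)\mu_n(\eta)}$. The Cauchy--Schwarz inequality gives $\|\rho_s(\cdot\,|\,\Omega_n)-\mu_n\|^2\le4(1-B_n^2)$. So, by convexity, the bulk part is at most $-\frac12(1-\sqrt q)^2\|\rho_s-\rho_s\Pi\Lambda\|^2$.

A transition $\eta\to\eta'$ of rate $\gamma$ or $\delta$ multiplies $\mathfrak m$ by $q^{-(N-1)/2}$. By $\log x\le x-1$,
$$\rho_s(\eta)\log\frac{f_s(\eta')}{f_s(\eta)}\le q^{(N-1)/2}\rho_s(\eta')-\rho_s(\eta).$$
For a transition of rate $\alpha$ or $\beta$, the left hand side is at most $\rho_s(\eta')+hN\rho_s(\eta)$. Hence the boundary part of $\mathcal H'(s)$ is at most $-\rho_s(\gamma I_L+\delta I_R)+\tO(\eps)$. Integration over $[0,t]$ gives \eqref{ent}.
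\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $t_0=\eps^{-1/2}$, and let $\rho$ be any initial law. At some time $s\le t_0$, the integrand in \eqref{ent} is $\tO(\eps^{1/2})$. So $\sigma=\rho_s\Pi$ satisfies $\rho_s=\sigma\Lambda+\tO(\eps^{1/4})$. By \eqref{ends}, $\mu_n(I_L+I_R)\ge(q^n+q^{N-n})/4$ for $0\le n\le N$, and hence $\sigma(r)=\tO(\eps^{1/4})$. Now \eqref{semi} gives
\begin{equation}\label{any}
\rho P_t=\sigma Q_{t-s}\Lambda+\tO(\eps^{1/4}),\qquad t_0\le t\le\eps^{-3/2}.
\end{equation}
By \eqref{Y3} and \eqref{any}, there is a time $t_*=N^C/\eps$ at which all rows of $P_{t_*}$ are within $1/2$ of $p\Lambda$. Consequently,
\begin{equation}\label{contr}
\|\chi P_{t_*}\|\le\tfrac12\|\chi\|\quad\text{for every signed measure $\chi$ of total mass $0$.}
\end{equation}

(i) Since $p(r)=\tO(\eps)$, formula \eqref{semi} gives $p\Lambda P_{t_*}=p\Lambda+\tO(\eps)$. Apply \eqref{contr} to $\chi=p\Lambda-\pi_N$.

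(ii) The measure $\bar\nu=\sum_np_n\nu_n$ has mass $z=1+\tO(\eps)$. By \eqref{inter} and detailed balance, $\chi=\bar\nu\LL=\tO(p(r^2))=\tO(\eps^2)$. We have $z\pi_N-\bar\nu=\int_0^\infty\chi P_t\,dt$. So \eqref{contr} and \eqref{ent} give
$$
|z\pi_N(I_R)-\bar\nu(I_R)|\le\sum_{j\ge0}2^{-j}\|\chi\|\max_\eta\int_0^{t_*}P_sI_R(\eta)\,ds=\tO(\eps^2).
$$
By \eqref{nuI}, $\bar\nu(I_R)=\tO(\eps)$, and therefore
$$\delta\pi_N(I_R)=v\delta\sum_np_nq^n+(1-v)\beta+\tO(\eps^2).$$
It remains to subtract $\beta\pi_N(\eta_N=1)=\beta+\tO(\eps^2)$.

(iii) Let $\eps^{-3/4}\le t\le\eps^{-3/2}$. From \eqref{any} and (i),
$$\Delta_N(t)\le\Delta_N^Y(t-t_0)+\tO(\eps^{1/4}).$$
For the other direction, note that $r\ge1$ outside $[0,N]$. Hence every law $\sigma$ on $\ZZ$ satisfies
\begin{equation}\label{back}
\|\sigma\Lambda\Pi-\sigma\|\le2\sigma(r).
\end{equation}
Take $\sigma=Q_{t_0}(n,\cdot)$ with $n$ arbitrary. By \eqref{Y2}, both $\sigma(r)$ and $\sigma Q_t(r)$ are $\tO(\eps^{1/2})$. So \eqref{semi}, \eqref{back} and (i) give $\sigma Q_t-p=(\sigma\Lambda P_t-\pi_N)\Pi+\tO(\eps^{1/2})$. Thus
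$$\Delta_N^Y(t+t_0)\le\Delta_N(t)+\tO(\eps^{1/2}).$$
By \eqref{Y2}, a shift of $t$ by $t_0$ changes $\Delta_N^Y$ by $\tO(\eps^{1/4})$. This proves (iii) for $t\le\eps^{-3/2}$. For larger $t$, both distances are $\tO(\eps^{1/4})$ by monotonicity and \eqref{Y3}.
\end{proof}

\section{The stationary state}\label{S:stat}
Define
\begin{equation}\label{omega}
\omega=\sqrt{uv\gamma\delta}\;q^{N/2},\qquad n_*=\frac N2+\frac1{2h}\log\frac{v\delta}{u\gamma}.
\end{equation}
Then $n_*=N/2+o(N)$. In the variable $k=n-n_*$, the rates \eqref{rates} are $u\alpha+\omega q^k$ and $v\beta+\omega q^{-k}$. Let $\vartheta(x)=\sum_{n\in\ZZ}q^{(n-x)^2}$. For integers $y$ let
$$\varphi(y)=\sum_{i\ge1}(-1)^{i-1}q^{iy+i(i-1)/2}\quad(y\ge1),\qquad \varphi(y)=1-\varphi(1-y)\quad(y\le0).$$

\begin{theorem}\label{T:stat}
If $\alpha=\beta=0$, then uniformly in $1\le x\le N$,
\begin{align}
\pi_N&=\frac1{\vartheta(n_*)}\sum_nq^{(n-n_*)^2}\mu_n+\tO(q^{N/2}),\label{st1}\\
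\pi_N(\eta_x=1)&=\frac1{\vartheta(n_*)}\sum_nq^{(n-n_*)^2}\varphi(N+1-n-x)+\tO(q^{N/8}),\label{st2}\\
J_N&=\omega q^{-1/4}\,\frac{\vartheta(n_*-1/2)}{\vartheta(n_*)}+\tO(q^N).\label{st3}
\end{align}
\end{theorem}
\begin{proof}
We have $p_{n+1}/p_n=q^{2k+1}$, so $p_n=q^{k^2}/\vartheta(n_*)$. Thus \eqref{st1} and \eqref{st3} are parts (i) and (ii) of Theorem \ref{T:main}. Removing the particle at $x$ in \eqref{mu} gives
\begin{equation}\label{rec}
\mu_n(\eta_x=1)=q^{y}\,\frac{1-q^n}{1-q^{N-n+1}}\,\big(1-\mu_{n-1}(\eta_x=1)\big),\qquad y=N+1-n-x.
\end{equation}
Suppose that $|n-N/2|\le N/8$ and $y\ge1$, and iterate \eqref{rec} $\lfloor N/8\rfloor$ times. Each fraction is $1+O(q^{N/4})$, and the remainder is $O(q^{N/8})$. So $\mu_n(\eta_x=1)=\varphi(y)+\tO(q^{N/8})$. The symmetry extends this to $y\le0$. The other values of $n$ have total probability at most $p(r)q^{-3N/8}=\tO(q^{N/8})$. This proves \eqref{st2}.
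\end{proof}

\begin{remark}
In our units, the asymptotic current of \cite{BECE} is $\omega q^{-1/4}$. The extra factor in \eqref{st3} is $1+O(e^{-\pi^2/h})$, because
$$\vartheta(x)=\sqrt{\pi/h}\,\Big(1+2\sum_{j\ge1}e^{-\pi^2j^2/h}\cos2\pi jx\Big).$$
So it is numerically close to $1$ unless $q$ is small. However, it need not converge. For fixed $q$ and $\gamma=\delta$, it equals $\vartheta(1/2)/\vartheta(0)<1$ for even $N$, and the reciprocal for odd $N$.
\end{remark}

For small $\alpha,\beta$, the coexistence line studied in \cite{GFS} is given to leading order by $u\alpha=v\beta$. The next result answers the question from \cite[Section 2.2]{GFS}: the wall is excluded from the first $m$ and the last $m$ sites.

\begin{corollary}\label{C:cross}
Suppose that $u\alpha=v\beta=q^m$ and $m/N\to\kappa\in[0,1/2)$. Under $\pi_N$, the fraction of occupied sites converges in law to the uniform distribution on $[\kappa,1-\kappa]$. For $0<s<1$,
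$$\pi_N(\eta_{\lceil sN\rceil}=1)\to\min\Big\{1,\max\Big\{0,\frac{s-\kappa}{1-2\kappa}\Big\}\Big\}.$$
\end{corollary}
\begin{proof}
Let $l=\lceil C h^{-1}\log N\rceil=o(N)$ with $C$ large. Put $n_-=\lceil m+l\rceil$ and $n_+=\lfloor N-m-l\rfloor$. On $[n_-,n_+]$ both rates are $q^m(1+O(N^{-2}))$, so $p$ is constant there up to a factor $1+O(1/N)$. The ratio $p_{n+1}/p_n$ is at most $1$ for $n\ge n_*$, and at most $1/2$ for $n\ge N-m+l$. Therefore
\begin{equation}\label{tail}
\sum_{n\ge j}p_n\le Cl\,p_j,\qquad j\ge n_+,
\end{equation}
and a symmetric bound holds to the left of $n_-$. So $p([n_-,n_+])\to1$, and the first claim follows from Theorem \ref{T:main}(i). By \eqref{rec} and the symmetry, $\mu_n(\eta_{\lceil sN\rceil}=1)$ tends to $0$ or $1$ when $n/N$ stays below or above $1-s$ by a fixed amount. This gives the second claim.
\end{proof}

\section{Mixing times}\label{S:mix}
In this section $\alpha=\beta=0$. Let $\theta\in[0,1)$ be the fractional part of $-n_*$. Then $Z_t=Y_{t/\omega}-n_*$ is the chain on $\theta+\ZZ$ that jumps from $k$ to $k\pm1$ at rate $q^{\pm k}$. Its worst-case total variation distance to equilibrium depends only on $q$ and $\theta$. We denote it by $\Delta_{q,\theta}(t)$, so that $\Delta_N^Y(t)=\Delta_{q,\theta}(\omega t)$. Let $t_{\rm mix}(x)=\inf\{t:\Delta_N(t)\le x\}$.

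\begin{theorem}\label{T:mix}
Let $\alpha=\beta=0$.
\begin{enumerate}[(i)]
\item Fix $q,\gamma,\delta$, and let $N\to\infty$ with fixed parity, so that $\theta$ is constant. Then $\Delta_{q,\theta}$ is a decreasing bijection of $(0,\infty)$ onto $(0,1)$. For $t>0$ and $0<x<1$,
$$\Delta_N(t/\omega)\to\Delta_{q,\theta}(t),\qquad \omega\,t_{\rm mix}(x)\to\Delta_{q,\theta}^{-1}(x).$$
In particular, there is no cutoff.
\item If $q\to1$, then there is cutoff. More precisely, for every real $s$,
$$\Delta_N\Big(\frac{\log(1/h)+2s}{4h\omega}\Big)\to\erf(e^{-s}),\qquad\text{where }\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-y^2}dy.$$
\end{enumerate}
\end{theorem}

By Theorem \ref{T:main}(iii), both parts are statements about $Z$.

\subsection{Proof of Theorem \ref{T:mix}(i)}
Only the bijection property needs proof. Apply Lemma \ref{L:Y} with one large $N$ of the given parity. By \eqref{Y2} and \eqref{Y3}, $\Delta_{q,\theta}$ is continuous and tends to $0$ at infinity. It tends to $1$ at $0$, since the starting point may have arbitrarily small stationary mass. It is positive, since a self-adjoint semigroup is injective and so cannot have rank one.

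By \eqref{Y2}, the laws of $Z_{s/2}$ are tight uniformly in the starting point. By irreducibility, the laws of $Z_s$ then have a common nonzero minorant. So the transition matrix at any time $s>0$ strictly contracts measures of mass zero, and $\Delta_{q,\theta}$ is strictly decreasing.\qed

\subsection{Proof of Theorem \ref{T:mix}(ii)}
We linearize the drift with $g(x)=\tanh(x/2)$. This function satisfies
$$g'(x)\sinh x=g(x),\qquad 4g'(x)^2\cosh x=1-g(x)^4,\qquad |g'(x)|+|g''(x)|\le Ce^{-|x|}.$$
Put $G_t=g(hZ_{t/(2h)})$ and $U_t=\sqrt{8/h}\,G_t$. Taylor's formula gives, with errors uniform over the state space,
$$dU_t=\big(-U_t+O(\sqrt h)\big)dt+dM_t,\qquad d\langle M\rangle_t=2\big(1-G_t^4+O(h)\big)dt.$$
Here $M$ is a martingale with jumps of size $O(\sqrt h)$. Hence
\begin{equation}\label{OU}
U_t=e^{-t}U_0+\int_0^te^{w-t}\,dM_w+O(\sqrt h).
\end{equation}
In particular, $\E G_t^4\le\E G_t^2\le C(e^{-2t}+h)$.

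Take $t=\frac12\log(1/h)+s$, and take starting points such that $G_0\to g_0\in[-1,1]$. The predictable quadratic variation of the integral in \eqref{OU} tends to $1$ in $L^1$, and its jumps tend to $0$ uniformly. By the martingale central limit theorem, $U_t$ converges in law to $\mathcal N(\sqrt8\,g_0e^{-s},1)$. The stationary weights are proportional to $e^{-hk^2}$, so the stationary law of $U$ converges to $\mathcal N(0,1)$.

To pass to total variation, recall that birth and death transition matrices are totally positive \cite{KM}. They therefore map unimodal functions to unimodal functions \cite[Chapter 1]{Kar}. (For a chain on $\ZZ$, take a limit of finite chains.) Thus $j\mapsto Q_w(n,j)/p_j=Q_w(j,n)/p_n$ is unimodal for all $w$ and $n$. So the total variation distance is the largest difference between the probabilities of an interval. Since $g$ is increasing and the limit laws are continuous, this distance converges to the distance between the two normal laws, which is $\erf(|g_0|e^{-s})$.

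Every sequence of starting points has a subsequence along which $G_0$ converges, and $g_0=1$ occurs. Taking the supremum over starting points ends the proof.\qed

\section{The spectral gap}\label{S:gap}
Let $\gap_N$ be the smallest real part of a nonzero eigenvalue of $-\LL$. Let $\la_N$ be the spectral gap of $Q$ in $L^2(p)$.

\begin{theorem}\label{T:gap}
Suppose that $u\alpha=v\beta=a\ge0$. Then
\begin{equation}\label{gap}
\gap_N=\la_N\big(1+\tO(\eps^{1/8})\big).
\end{equation}
On the two sides of the crossover, $\la_N$ is as follows.
\begin{enumerate}[(i)]
\item If $a=0$, then $\la_N/\omega$ is the smallest positive eigenvalue of the Jacobi matrix on $\ell^2(\theta+\ZZ)$ with diagonal entries $q^k+q^{-k}$ and off-diagonal entries $-q^{-1/2}$. If also $q\to1$, then $\la_N\sim2h\omega$.
\item If $a=q^m$ and $m/N\to\kappa\in[0,1/2)$, then $\la_N\sim\pi^2q^m/(N-2m)^2$.
\end{enumerate}
\end{theorem}

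The ASEP is not reversible, so closeness of the semigroups does not by itself give closeness of the eigenvalues. We need a resolvent bound. We derive it from an inequality between two norms, a method used for transfer operators in \cite{KL}.

\begin{lemma}\label{L:res}
Under the hypothesis of Theorem \ref{T:gap}, there is $T$ with $N^{-C}\le T\eps\le N^C$ and $N^{-C}\le T\la_N\le1$ that has the following properties. The operator $Q_T$ is compact on $\ell^\infty(\ZZ)$, and its trace on $L^2(p)$ is $\tO(1)$. If $\Sigma$ is its spectrum in $L^2(p)$, then for $z\notin\Sigma$ with $e^{-2}\le|z|\le1$,
\begin{equation}\label{res}
\|(z-Q_T)^{-1}\|_{\ell^\infty\to\ell^\infty}=\tO\big(1/\operatorname{dist}(z,\Sigma)\big).
\end{equation}
\end{lemma}
\begin{proof}
We index the states by $k=n-n_*$. Put
$$D=a+\omega,\qquad \bar\la=h\omega+h^2a,\qquad w_k=d_k-b_k=2\omega\sinh(hk).$$
Then $ch^2D\le\bar\la\le ChD$ and $N^{-C}\le\bar\la/\eps\le N^C$.

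We first choose $T$. Let $l=\lceil(D/\bar\la)^{1/2}\rceil\le C/h$. For $|k|\le6l$ both rates lie in $[cD,CD]$. On this range $\log p$ varies by at most $C\omega hl^2/D\le C$. Two tent functions of height $l$ with separated supports in this range show, by the min-max principle, that $\la_N\le CD/l^2\le M\bar\la$ for a constant $M$. On the other hand, \eqref{Y3} and the semigroup property give $\la_N\ge N^{-C}\eps$. So $T=1/(M\bar\la)$ satisfies the stated bounds.

By \eqref{Y2}, $\sup_n\E_nr(Y_T)\le1$ for large $N$. So the rows of $Q_T$ are uniformly tight, which gives compactness. Also, the trace is at most $\sum_n\min\{1,1/r_n\}=\tO(1)$.

Now let $K=3/T$, $V=C_0(\bar\la D)^{1/2}$ and $W=\{k:|w_k|\le V\}$. We take the constant $C_0$ so large that $V\ge4K$, $V^2\ge8KD$, and $W$ contains all states with $|k|\le1$. We claim that
\begin{equation}\label{sums}
\sum_{k\in W}\frac{|w_k|}D\le C,\qquad\sum_{k\notin W}\frac K{|w_k|}\le C\log N.
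\end{equation}
If $ha\le\omega$, then $\bar\la\le2h\omega$ and $|W|\le CV/(h\omega)$. So the first sum is at most $CV^2/(h\omega D)\le C$, and the second is at most $Ch\sum_{j\ge1}1/\sinh(hj)\le C\log N$. If $ha>\omega$, then $\bar\la\le2h^2D$. Each step away from the origin multiplies $|w_k|$ by at least $e^h$. So the sums are at most $CV/(hD)\le C$ and $CK/(hV)\le C$. This proves \eqref{sums}.

On $W$ both rates are at most $D+V\le CD$, and their product is at least $D^2$. So both are at least $cD$. Moreover, $|d_{k+1}-b_k|\le C(|w_k|+|w_{k+1}|)$. By \eqref{sums}, $\log p$ varies by at most $C$ on $W$. The mode of $p$ lies in $W$, and $p$ is asymptotically concentrated on $N+1$ points. Hence $\min_Wp\ge c/N$.

Define $F=1$ on $W$. To the right of $W$ let $F(k)=(1+x_k)F(k-1)$, where $x_k=4K/w_k\le1$. To the left of $W$ define $F$ symmetrically. Then $1\le F\le N^C$ by \eqref{sums}. To the right of $W$ we have $x_{k+1}\le x_k$ and $b_kx_k\le Dx_k\le w_k/2$, so
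$$\frac{QF(k)}{F(k)}=b_kx_{k+1}-\frac{d_kx_k}{1+x_k}\le\frac{x_k}{1+x_k}(b_kx_k-w_k)\le-K.$$
The same bound holds to the left. Thus the chain avoids $W$ up to time $t$ with probability at most $N^Ce^{-Kt}$. On $W$ we have $|Q_sf|\le C\sqrt N\|f\|_{L^2(p)}$ for all $s$. By the strong Markov property,
$$\|Q_{jT}f\|_\infty\le N^Ce^{-3j}\|f\|_\infty+N^C\|f\|_{L^2(p)},\qquad j\ge1.$$

Finally, let $f$ be bounded and $g=(z-Q_T)f$. Then $\|z^jf-Q_{jT}f\|_\infty\le j\|g\|_\infty$ and $\|f\|_{L^2(p)}\le\|g\|_\infty/\operatorname{dist}(z,\Sigma)$. With $j=\lceil\log(2N^C)\rceil$, these three inequalities give $\|f\|_\infty=\tO(\|g\|_\infty/\operatorname{dist}(z,\Sigma))$. The Fredholm alternative yields \eqref{res}.
\end{proof}

\subsection{Proof of \eqref{gap}}
Let $S$ be the interval $\{n:r_n\le\eps^{1/4}\}$, and let $\bar n$ be the point of $S$ nearest to $n$. Let $\bar\Lambda$ be the kernel with rows $\mu_{\bar n}$, and put $X=P_T\Pi$. We claim that, uniformly over the rows,
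\begin{equation}\label{factor}
P_T=X\bar\Lambda+\tO(\eps^{1/4}),\qquad Q_T=\bar\Lambda X+\tO(\eps^{1/4}).
\end{equation}
By \eqref{any} and \eqref{Y2}, each row of $P_T$ is within $\tO(\eps^{1/4})$ of a mixture of the $\mu_n$ with $n\in S$. Such a mixture is fixed by $\Pi\bar\Lambda$, which proves the first relation. For rows $n\in S$, the second relation follows from \eqref{semi}, \eqref{back} and \eqref{Y2}. If $n\notin S$, then \eqref{Y2} shows that the chain hits $\bar n$ before time $t_0=\eps^{-1/2}$ with probability $1-\tO(\eps^{1/4})$. It also shows that a shift of $T$ by at most $t_0$ changes $Q_T(\bar n,\cdot)$ by $\tO(\eps^{1/2})$. So $Q_T(n,\cdot)=Q_T(\bar n,\cdot)+\tO(\eps^{1/4})$, and \eqref{factor} follows.

By the trace bound, $\Sigma\subset[0,1]$ has $\tO(1)$ points above $e^{-3}$. So we can choose radii
$$e^{-2}<\varrho_-<e^{-T\la_N}<\varrho_+<1,\qquad\varrho_+-\varrho_-=\tO(\eps^{1/8}),$$
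at distance at least $\eps^{1/8}$ from $\Sigma$. On the circles $|z|=\varrho_\pm$, the resolvent of $Q_T$ is $\tO(\eps^{-1/8})$ by \eqref{res}. By \eqref{factor} and the Neumann series, the same holds along the line segment from $Q_T$ to $\bar\Lambda X$. The operators $\bar\Lambda X$ and $X\bar\Lambda$ have the same nonzero eigenvalues, with the same algebraic multiplicities, and
$$(z-X\bar\Lambda)^{-1}=z^{-1}\big(1+X(z-\bar\Lambda X)^{-1}\bar\Lambda\big).$$
So the resolvent bound also holds along the segment from $X\bar\Lambda$ to $P_T$.

Ranks of Riesz projections are constant along these segments. Hence $P_T$ and $Q_T$ have equally many eigenvalues outside each circle. For $Q_T$ this number is the same in $\ell^\infty$ and in $L^2(p)$, because the two projections agree on the dense subspace $\ell^\infty$. Thus $P_T$ has exactly one eigenvalue of modulus greater than $\varrho_+$, and at least two of modulus greater than $\varrho_-$. This means $\varrho_-<e^{-T\gap_N}<\varrho_+$. Since $T\la_N\ge N^{-C}$, we obtain \eqref{gap}.\qed

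\subsection{Proof of Theorem \ref{T:gap}(i) and (ii)}
Let $\mathcal E(f)=\sum_np_nb_n(f_{n+1}-f_n)^2$ be the Dirichlet form.

(i) Conjugating $-Q/\omega$ by $\sqrt p$ gives the stated Jacobi matrix. The drift $-2\omega\sinh(hk)$ has slope at most $-2h\omega$. So, for the coupling used in Lemma \ref{L:Y}, the mean distance decays at least like $e^{-2h\omega t}$. Thus $Q_t$ contracts Lipschitz constants at this rate. Lipschitz functions are dense in $L^2(p)$, so $\la_N\ge2h\omega$. If $h\to0$, the test function $f=k$ has $\mathcal E(f)\sim\omega$ and variance asymptotic to $1/(2h)$. This gives the matching upper bound.

(ii) We use $l$ and $n_\pm$ from the proof of Corollary \ref{C:cross}, and put $L=N-2m$. Uniformly on $[n_-,n_+]$ we have $p_n\sim1/L$ and $b_n\sim a$. Take the test function $\cos(\pi(n-n_-)/(n_+-n_-))$, extended by constants. It gives $\la_N\le(1+o(1))\pi^2a/L^2$.

Conversely, let $f$ be bounded, and subtract a constant so that its sum over $[n_-,n_+]$ is zero. The Poincar\'e inequality on a path and the Cauchy--Schwarz inequality give
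$$\sum_{n=n_-}^{n_+}p_nf_n^2\le(1+o(1))\frac{L^2}{\pi^2a}\mathcal E(f),\qquad f_{n_\pm}^2\le\frac{CL^2}a\mathcal E(f).$$
Let $g=f-f_{n_+}$. We sum by parts, using $g_j^2-g_{j-1}^2\le2|g_j||g_j-g_{j-1}|$ and \eqref{tail}, to get
$$\sum_{n>n_+}p_ng_n^2\le Cl\sum_{j>n_+}p_j|g_j||g_j-g_{j-1}|.$$
Since $p_{j-1}b_{j-1}=p_jd_j\ge ap_j$, the Cauchy--Schwarz inequality bounds the left hand side by $Cl^2\mathcal E(f)/a$. The left tail is symmetric. As $l=o(L)$ and both tails have probability $o(1)$, they contribute $o(L^2)\mathcal E(f)/a$ to $p(f^2)$. Hence $\la_N\ge(1-o(1))\pi^2a/L^2$.\qed

\end{document}
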